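\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\SLi}{\ensuremath{\mathsf{SL}_{\mathrm{ii}}}}
\newcommand{\QCTLi}{\ensuremath{\mathsf{QCTL}^*_{\mathrm{ii}}}}
\newcommand{\Obs}{\mathrm{Obs}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\Ag}{\mathrm{Ag}}
\newcommand{\pub}{\mathrm{pub}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\term}{\mathrm{term}}
\newcommand{\op}[1]{\mathit{#1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\strat}[2]{\langle\!\langle #1\rangle\!\rangle^{#2}}

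\begin{document}

\title[Strategies beyond Hierarchical Information]{Reasoning about Strategies on Collapsible Pushdown Arenas beyond Hierarchical Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strategy Logic with imperfect information (\SLi) specifies what partially informed players can achieve. Maubert, Murano and Serre proved that it can be model checked on collapsible pushdown arenas if the stack is visible and inner strategy quantifiers observe at least as much as outer ones. We weaken both assumptions. Stack symbols may be hidden, provided that public information leaves boundedly many candidates for the stack. Observations need not be ordered: it suffices that each class of common knowledge, among a quantifier and those that depend on it, contain boundedly many information sets of that quantifier. The latter condition is exact. On every arena of our class that records an action, a fragment of \SLi{} given by a preorder on observations is decidable if and only if the condition holds. It follows in particular that the whole logic is decidable on collapsible pushdown arenas with public actions.

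The proof shows that common knowledge of finite index can be computed by a finite-state observer, and uses this to eliminate quantifiers in monadic second-order logic. Hidden stacks are handled by collapsible pushdown automata that may relabel their entire stack, which we prove to be no more expressive than ordinary ones.
\end{abstract}

\maketitle

\section{Introduction}

Strategy Logic~\cite{CHP10,MMPV14} treats strategies as objects that can be quantified and handed to players. Distributed synthesis, rational synthesis and the existence of Nash equilibria are each expressed by one formula, so that a model-checking algorithm decides all these problems at once. Two features of real systems stand in the way. Components see only part of the state, which makes even reachability games undecidable~\cite{PR79}, and programs are recursive, which makes the state space infinite.

On finite arenas there are two main ways around the first obstacle. Berthon et al.~\cite{BMMRV21} introduced Strategy Logic with imperfect information, \SLi, and solved its \emph{hierarchical} instances, where observations get finer as quantifiers get deeper. Belardinelli et al.~\cite{BLMR17} allow arbitrary formulas, but require \emph{public actions}. Maubert, Murano and Serre~\cite{MMS20} carried the first result over to collapsible pushdown arenas, a model of higher-order recursion, assuming that every player sees the whole stack. They left open the extension of the second.

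We show that hierarchy and public actions are two cases of a single condition. For a set $O$ of observations, let $\approx_O$ be the least equivalence on partial plays that contains all their indistinguishability relations; this is the relation that defines common knowledge. For $o\in O$, the \emph{index} $[O:o]$ is the supremum of the number of information sets of $o$ in one class of $\approx_O$. An instance is \emph{virtually hierarchical} if $[O:o]$ is finite for every quantifier, where $o$ is its observation and $O$ also includes those of the quantifiers that depend on it. Hierarchical instances have index one. Under public actions the index is finite because the classes themselves have bounded size.

We also relax the assumption on the stack. Players see its shape, but may be unable to tell its symbols apart. The stack is \emph{almost visible} if what all the players observe always leaves boundedly many candidates for it. Our results are as follows.
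\begin{enumerate}
\item Model checking \SLi{} is decidable for virtually hierarchical instances on collapsible pushdown arenas with almost visible stack (Theorem~\ref{thm-main}). Neither bound has to be given to the algorithm. In the main theorem of~\cite{MMS20}, both bounds equal one.
\item Finite index is necessary. Fix any such arena whose labelling records an action, and any preorder saying which observations may depend on which. The resulting fragment of \SLi{} is decidable on this arena exactly when all its instances are virtually hierarchical (Theorem~\ref{thm-exact}).
\item All of \SLi{} is decidable when actions are public, even if they are announced with a bounded delay and all stack symbols are hidden (Corollary~\ref{cor-public}). This settles the decidability question left in~\cite{MMS20}.
\end{enumerate}
To our knowledge the first two results are new already for finite arenas.

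Following~\cite{BMMRV21,MMS20}, we go through the logic \QCTLi. The idea is that, with index $m$, a strategy for $o$ amounts to $m$ strategies for an observer whose information is $\approx_O$. These observers are ordered in the right way. Common knowledge is defined by a transitive closure and need not be regular, but we show that it is computed by a finite automaton when the index is finite. When the index is infinite, the information sets contain arbitrarily large definable grids.

For the stack, we store all the candidates on parallel tracks of a single stack. As the play goes on some candidates are ruled out and others split, so that one track must be copied onto another along the whole stack. We show that this can be done lazily, also in the presence of higher-order copies and links.

\subsection*{Related work}
Finkbeiner and Schewe~\cite{FS05} characterised the architectures on which distributed synthesis is decidable. For finite games, joint winning strategies can be synthesised under various conditions on epistemic models and common knowledge~\cite{BKP11,BM17,BMR16}, and under hierarchies that vary along a play~\cite{BMB18}. These works treat one block of existential quantifiers. Our characterisation concerns fragments with arbitrary alternation, and does not subsume them. We do not consider the epistemic operators of~\cite{BLMR17}.

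Pushdown module checking is undecidable with a hidden stack~\cite{ALMSV13}, even if its height is visible~\cite{Boz11}. The latter paper also gives a decidable subclass for existential $\mathsf{CTL}$.

We borrow several tools. Narrowing is due to Kupferman and Vardi~\cite{KV99}. Berwanger and Doyen~\cite{BD20} turn a regular indistinguishability relation into a finite-state observation by ranking classes lexicographically, as we do in Lemma~\ref{lem-signal}. Transformations of a whole order-one stack were studied by Uezato and Minamide~\cite{UM13}. The view of collapsible stacks as terms comes from~\cite{BCHS12}, and closure under regular tests, without relabelling, is proved in~\cite{BCOS10}.

\subsection*{Plan}
Section~\ref{sec-qctl} defines \QCTLi{} and the index, and states our two results on this logic, which are proved in Section~\ref{sec-mc}. Section~\ref{sec-cpda} deals with relabelling of stacks. Section~\ref{sec-sl} establishes the main theorem and its converse, and Section~\ref{sec-app} gives applications.

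\section{\texorpdfstring{$\mathsf{QCTL}^*$}{QCTL*} with imperfect information}\label{sec-qctl}

We interpret the logic of~\cite{BMMRV21} directly on trees, so that stacks play no role until Section~\ref{sec-cpda}.

\subsection*{Preliminaries}
We write $[n]=\{1,\dots,n\}$ and $u^{-1}U=\{v\mid uv\in U\}$. An equivalence on a finite alphabet $\Sigma$ is extended letter by letter to words of equal length. A set is \emph{saturated} for an equivalence if it is a union of classes. We regard $\Sigma^*$ as a tree with one successor relation per letter, and $(\Sigma^*,P)$ is its expansion by a predicate $P\subseteq\Sigma^*$.

We use two classical facts. Over labelled complete trees, monadic second-order logic (MSO) and alternating parity tree automata are effectively equivalent~\cite{Rab69,MS95}. Synchronous regular relations on words are effectively closed under first-order definitions.

\subsection{Observed trees}
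Let $\Obs$ be a finite nonempty set of \emph{observations}.

\begin{defi}
An \emph{observed tree} $\cT$ consists of
\begin{itemize}
\item a finite alphabet $\Sigma$ and a nonempty prefix-closed set $T\subseteq\Sigma^*$ of \emph{nodes}, each of which has a child;
\item an equivalence $\equiv_o$ on $\Sigma$ for each $o\in\Obs$;
\item a set $V_p\subseteq T$ for each of finitely many atomic propositions $p$.
\end{itemize}
We write $\sim_o$ for the restriction of $\equiv_o$ to $T$, and call its classes \emph{$o$-classes}.

A \emph{presentation} of $\cT$ is a decomposition $T=L\cap P$, where $L$ is regular and $P$ is $\equiv_o$-saturated for all $o$, together with a regular language for each $p$ whose intersection with $T$ is $V_p$.
\end{defi}

The set $P$ carries the infinite-state part of the system.

\subsection{Syntax and semantics}
State formulas $\varphi$ and path formulas $\psi$ of \QCTLi{} are given by
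\[
\varphi::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid\E\psi\mid\exists^o p.\,\varphi
\qquad
\psi::=\varphi\mid\neg\psi\mid\psi\vee\psi\mid\X\psi\mid\psi\,\mathbf{U}\,\psi .
\]
The operators of $\mathsf{CTL}^*$, including the derived ones $\A$, $\F$ and $\G$, have their usual meaning on $T$. The formula $\exists^o p.\,\varphi$ holds at a node if $\varphi$ holds there once $V_p$ is replaced by some union of $o$-classes. We write $\cT\models\Phi$ if $\Phi$ holds at the root.

We assume that a proposition $p$ quantified in $\Phi$ is quantified only once and has no free occurrence in $\Phi$. We denote by $o_p$ the observation of its quantifier, and by $\Phi_p$ the subformula that starts with this quantifier. For quantified $p$ and $q$, we write $p\to q$ if $p$ occurs free in $\Phi_q$. Finally we let $O_p=\{o_q\mid p\to^*q\}$, where $\to^*$ is the reflexive transitive closure of $\to$.

\subsection{Virtually hierarchical instances}
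For $O\subseteq\Obs$, let $\approx_O$ be the least equivalence on $T$ containing $\sim_o$ for all $o\in O$. Like each $\sim_o$, it relates only nodes of equal length, and for letters $c,d$ it satisfies
\begin{equation}\label{eq-recall}
uc\approx_O vd\quad\Longrightarrow\quad u\approx_O v .
\end{equation}

\begin{defi}
For $o\in O$, the \emph{index} $[O:o]\in\mathbb{N}\cup\{\infty\}$ is the supremum of the number of $o$-classes contained in a class of $\approx_O$. An instance $(\cT,\Phi)$ is \emph{virtually hierarchical} if $[O_p:o_p]$ is finite for every $p$ quantified in $\Phi$.
\end{defi}

Note that $[O:o]$ is monotone in $O$.

\begin{thm}\label{thm-qctl}
There is an algorithm that decides whether $\cT\models\Phi$ for all virtually hierarchical instances, given $\Phi$, the finite data of a presentation $T=L\cap P$, and an oracle for the MSO theory of $(\Sigma^*,P)$.
\end{thm}

\begin{thm}\label{thm-undec}
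Let $\cT$ be any observed tree, and let $o\in O$ be such that $[O:o]=\infty$. Then it is undecidable whether $\cT\models\Phi$, even for formulas $\Phi$ without free propositions in which $p\to q$ implies $o_p=o$ and $o_q\in O$.
\end{thm}

\section{Model checking virtually hierarchical \texorpdfstring{\QCTLi}{QCTL*ii}}\label{sec-mc}

Until Section~\ref{sec-undec} we fix an observed tree $\cT$ with a presentation $T=L\cap P$.

\subsection{Narrowing}
We first put the narrowing of~\cite{KV99} in logical form.

\begin{lem}\label{lem-narrow}
Let $\pi:\Sigma\to\Delta$ be a surjection, extended to words. From an MSO formula $\theta(\bar X)$ one can compute an MSO formula $\theta^\pi(\bar X)$ such that, for all subsets $\bar W$ of $\Delta^*$,
\[
\Sigma^*\models\theta(\pi^{-1}\bar W)\quad\text{iff}\quad\Delta^*\models\theta^\pi(\bar W).
\]
\end{lem}

\begin{proof}
Take an alternating parity automaton for $\theta$, and replace each direction $c$ by $\pi(c)$ in its transitions. Applying $\pi$ maps the acceptance game of the old automaton on $\pi^{-1}\bar W$ to that of the new one on $\bar W$. This map preserves owners and colours, and sends the successors of a position onto the successors of its image. Hence the two games have the same winner. Translate the new automaton back to MSO.
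\end{proof}

\begin{cor}\label{cor-elim}
Let $\equiv$ be an equivalence on $\Sigma$. From $\theta(X,\bar Y)$ one can compute $\theta'(\bar Y)$ such that, for all $\equiv$-saturated sets $\bar V$, $\theta'(\bar V)$ holds in $\Sigma^*$ iff $\theta(U,\bar V)$ holds for some $\equiv$-saturated $U$.
\end{cor}

\begin{proof}
Let $\Delta\subseteq\Sigma$ be a set of representatives, and let $\pi$ map each letter to its representative. The saturated sets are those of the form $\pi^{-1}W$, and $W$ is then their intersection with $\Delta^*$. So we can take for $\theta'$ the relativisation of $\exists X.\,\theta^\pi$ to $\Delta^*$.
\end{proof}

Call $\Phi$ \emph{ordered} if $p\to q$ implies ${\equiv_{o_q}}\subseteq{\equiv_{o_p}}$. The next lemma takes the place of the automata constructions of~\cite{BMMRV21,MMS20}.

\begin{lem}\label{lem-ordered}
From an ordered formula $\Phi$ one can compute an MSO formula $\theta(Z)$ such that $\cT\models\Phi$ iff $\Sigma^*\models\theta(P)$.
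\end{lem}

\begin{proof}
Take a complete deterministic finite automaton whose state $s(u)$ after reading $u$ determines whether $u\in L$ and, if $u\in T$, which free propositions hold at $u$. Let $\varphi$ be a state subformula of $\Phi$, and let $p_1,\dots,p_r$ be the quantified propositions of $\Phi$ that are free in $\varphi$. For each state $s$ we build an MSO formula $\theta_{\varphi,s}$ with the following property. If $u\in T$, $s(u)=s$, and each $p_i$ is interpreted as $U_i\cap T$ for some $\equiv_{o_{p_i}}$-saturated $U_i\subseteq\Sigma^*$, then
\[
\varphi\text{ holds at }u\quad\text{iff}\quad\Sigma^*\models\theta_{\varphi,s}(u^{-1}P,u^{-1}U_1,\dots,u^{-1}U_r).
\]
The lemma follows with $\theta=\theta_{\Phi,s(\varepsilon)}$. The construction is by induction on $\varphi$, and the Boolean cases are clear.

\emph{Case $\varphi=p$.} If $p$ is quantified in $\Phi$, test whether the root belongs to the corresponding set. Otherwise $s$ gives the answer.

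\emph{Case $\varphi=\E\psi$.} Both the set $u^{-1}T$ and the map $v\mapsto s(uv)$ are MSO-definable from $s$ and $u^{-1}P$. The truth at $uv$ of a maximal state subformula $\varphi'$ of $\psi$ is expressed by relativising $\theta_{\varphi',s(uv)}$ to $v\Sigma^*$. It remains to say that some branch of $u^{-1}T$ satisfies an $\mathsf{LTL}$ formula over these definable predicates, which MSO can do.

\emph{Case $\varphi=\exists^o p.\,\varphi'$.} The unions of $o$-classes are the sets $U\cap T$ where $U$ is $\equiv_o$-saturated. As $U$ ranges over the $\equiv_o$-saturated sets, so does $u^{-1}U$. Each $p_i$ satisfies $p_i\to p$, so each $u^{-1}U_i$ is $\equiv_o$-saturated because $\Phi$ is ordered. The same is true of $u^{-1}P$. We can therefore apply Corollary~\ref{cor-elim} to $\theta_{\varphi',s}$ and $\equiv_o$.
\end{proof}

\subsection{Common knowledge of finite index}
Fix $o\in O\subseteq\Obs$ and write $\approx$ for $\approx_O$. Let $\equiv_*$ be the least equivalence on $\Sigma$ that contains $\equiv_{o'}$ for all $o'\in\Obs$. Clearly $u\approx v$ implies $u\equiv_* v$. Changing one letter at a time shows that $P$ is $\equiv_*$-saturated.

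\begin{lem}\label{lem-index}
Given $m\geq1$, one oracle query decides whether $[O:o]\leq m$. If so, one can compute a synchronous regular relation $R$ such that, for every $u\in T$, the set $R(u)=\{v\mid(u,v)\in R\}$ is the $\approx$-class of $u$.
\end{lem}

\begin{proof}
Consider the graph whose vertices are the $o$-classes, two of them being adjacent if they contain $\sim_{o'}$-related nodes for some $o'\in O$. Its connected components correspond to the classes of $\approx$. A ball of radius $m$ with at most $m$ vertices is a whole component. Hence $[O:o]\leq m$ iff every ball of radius $m$ has at most $m$ vertices.

Let $I$ and $J$ be the restrictions to $L$ of $\equiv_o$ and of $\bigcup_{o'\in O}{\equiv_{o'}}$, and let $R=I\circ(J\circ I)^m$. This relation is synchronous regular. Since $P$ is saturated, neither $I$ nor $J$ leads out of $T$. So for $u\in T$ the set $R(u)$ is the union of the ball of radius $m$ around the $o$-class of $u$. The words $u\in L$ such that $R(u)$ contains $m+1$ pairwise $\equiv_o$-inequivalent words form a regular language, and we ask the oracle whether it is disjoint from $P$.
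\end{proof}

A function from words to a finite set is \emph{regular} if the preimage of each value is regular.

\begin{lem}\label{lem-signal}
If $[O:o]\leq m$, one can compute regular functions $\rk:\Sigma^*\to[m]$ and $\sig:\Sigma^+\to[m|\Sigma|]$ such that
\begin{enumerate}
\item[(a)] for $u,v\in T$, we have $u\sim_o v$ iff $u\approx v$ and $\rk(u)=\rk(v)$;
\item[(b)] for $uc,vd\in T$, we have $uc\approx vd$ iff $u\approx v$, $c\equiv_*d$ and $\sig(uc)=\sig(vd)$.
\end{enumerate}
\end{lem}

\begin{proof}
Order disjoint nonempty sets of words of one length by their lexicographically least elements. For $u\in T$, let $\rk(u)$ be the position of the $o$-class of $u$ among the $o$-classes contained in its $\approx$-class. This gives (a).

For $uc\in T$, let $S(uc)=\{vd\in L\mid v\approx u\text{ and }d\equiv_*c\}$. Every word of this set is $\equiv_*$-equivalent to $uc$, and so belongs to $P$ and to $T$. By~\eqref{eq-recall}, $S(uc)$ is a union of $\approx$-classes. The $o$-class of $vd$ is determined by $d$ and the $o$-class of $v$. Thus $S(uc)$ contains at most $m|\Sigma|$ $o$-classes, and a fortiori at most $m|\Sigma|$ classes of $\approx$. Let $\sig(uc)$ be the position of the $\approx$-class of $uc$ among them. As $S(uc)$ depends only on the $\approx$-class of $u$ and the $\equiv_*$-class of $c$, this gives (b).

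For each of the finitely many values $i$, the conditions $\rk(u)=i$ and $\sig(u)=i$ are expressed, for $u\in T$, by first-order formulas over $L$, $\equiv_o$, $\equiv_*$, the child relation, the lexicographic order and the relation $R$ of Lemma~\ref{lem-index}. These formulas define regular languages. To a word outside $T$ we assign the least value whose formula it satisfies, or $1$ if there is none.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-qctl}}
Let $\Pi$ be the set of propositions quantified in $\Phi$. By Lemma~\ref{lem-index}, trying $m=1,2,\dots$ we find a common bound $m$ on the indices $[O_p:o_p]$ for $p\in\Pi$. Write $\approx_p$ for $\approx_{O_p}$, and let $\rk_p$ and $\sig_p$ be given by Lemma~\ref{lem-signal}.

We add the signals to the directions of the tree. Let $\Sigma'=\Sigma\times[m|\Sigma|]^\Pi$, let $\pi:\Sigma'\to\Sigma$ be the projection, and define $e:\Sigma^*\to\Sigma'^*$ by
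\[
e(\varepsilon)=\varepsilon,\qquad e(uc)=e(u)\cdot\bigl(c,(\sig_p(uc))_{p\in\Pi}\bigr).
\]
The map $e$ is injective and preserves regularity, and $e(T)=e(L)\cap\pi^{-1}P$. For each $p\in\Pi$ introduce an observation $\hat p$, with
\[
(c,\bar\imath)\equiv_{\hat p}(d,\bar\jmath)\quad\text{iff}\quad c\equiv_*d\ \text{ and }\ i_q=j_q\text{ for all }q\text{ such that }q\to^*p .
\]
Then $\pi^{-1}P$ is $\equiv_{\hat p}$-saturated, and $p\to q$ implies ${\equiv_{\hat q}}\subseteq{\equiv_{\hat p}}$.

Let $u,v\in T$. By (b) and induction on the length, $e(u)\equiv_{\hat p}e(v)$ iff $u\approx_q v$ for all $q\to^*p$. For such $q$ we have $O_p\subseteq O_q$, hence ${\approx_p}\subseteq{\approx_q}$. Therefore
\begin{equation}\label{eq-hat}
e(u)\equiv_{\hat p}e(v)\quad\text{iff}\quad u\approx_p v .
\end{equation}

Let $\cT'$ be the observed tree on $e(T)$ with the observations $\hat p$. It carries the propositions of $\cT$, and fresh propositions $r_{p,i}$ that hold at $e(u)$ when $\rk_p(u)=i$. It has a presentation with predicate $\pi^{-1}P$. Obtain $\Phi'$ from $\Phi$ by replacing
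\[
\exists^{o_p}p\ \text{ with }\ \exists^{\hat p}p_1\dots\exists^{\hat p}p_m,
\qquad\text{and each atom }p\in\Pi\ \text{ with }\ \bigvee_{i\in[m]}(r_{p,i}\wedge p_i).
\]
By (a), the unions of $o_p$-classes are exactly the sets $\bigcup_i\bigl(U_i\cap\rk_p^{-1}(i)\bigr)$ where $U_1,\dots,U_m$ are unions of $\approx_p$-classes. With~\eqref{eq-hat}, an induction on formulas gives $\cT\models\Phi$ iff $\cT'\models\Phi'$.

In $\Phi'$ we have $p_i\to q_j$ only if $p=q$ or $p\to q$, so $\Phi'$ is ordered. Lemma~\ref{lem-ordered} reduces $\cT'\models\Phi'$ to an MSO question on $(\Sigma'^*,\pi^{-1}P)$, and Lemma~\ref{lem-narrow} reduces this question to one on $(\Sigma^*,P)$. \qed

\subsection{Proof of Theorem~\ref{thm-undec}}\label{sec-undec}
The $o$-classes form a tree $K$, in which the parent of the class of $uc$ is the class of $u$. Each vertex of $K$ has at most $|\Sigma|$ children. The relation $\approx_O$ induces an equivalence $\approx$ on $K$. Equivalent vertices have the same depth and, by~\eqref{eq-recall}, equivalent parents. By assumption the classes of $\approx$ have unbounded size.

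We first reduce the MSO theory of $(K,\mathrm{child},\approx)$ to model checking. It is enough to consider formulas with set variables only, built from the three predicates below. Indeed singletons are definable from inclusion, and $x\approx y$ holds iff every $\approx$-saturated set containing $x$ contains $y$. Translate $\exists Y$ to $\exists^o p_Y$, and the predicates as follows, using fresh propositions $q$:
\[
\begin{array}{lcl}
Y\subseteq Z&\mapsto&\A\G(p_Y\Rightarrow p_Z),\\
\text{a vertex of $Y$ has a child in $Z$}&\mapsto&\E\F(p_Y\wedge\X p_Z),\\
\text{$Y$ is $\approx$-saturated}&\mapsto&\bigwedge_{o'\in O}\exists^{o'}q.\,\A\G(q\Leftrightarrow p_Y).
\end{array}
\]
The last line is correct because a set of nodes is $\approx_O$-saturated iff it is $\sim_{o'}$-saturated for all $o'\in O$. Thus a sentence holds in $K$ iff its translation holds at the root of $\cT$, and the translation has the form required in the theorem.

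We now show that this MSO theory is undecidable. A \emph{block} is a pair $(Y,Z)$ of nonempty sets of vertices, each contained in a class of $\approx$, such that the reflexive ancestor relation is a bijection from $Y$ to $Z$. The vertices between $Y$ and $Z$ form $|Y|$ disjoint paths of equal length, the \emph{columns}. Two of these vertices are equivalent iff they have the same depth, so $\approx$ defines the \emph{rows}. Quantify a colouring of $K$ by $|\Sigma|$ colours in which siblings have distinct colours. It defines a lexicographic order, which orders the columns in the same way on every row. Hence, with these parameters, MSO defines a finite rectangular grid on each block.

Every size of grid occurs. Given $w\geq1$ and $h\geq0$, choose a class of $\approx$ with more than $w|\Sigma|^h$ vertices. Its depth is at least $h$, and its vertices have at least $w$ distinct ancestors at distance $h$. Taking $w$ of these ancestors, and one descendant of each in the class, gives a block with $w$ columns and $h+1$ rows.

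Given a Turing machine, we can therefore write an MSO sentence stating that some block can be labelled as the table of a halting computation on the empty input. It holds in $K$ iff the machine halts. \qed

\section{An extension of collapsible pushdown automata}\label{sec-cpda}

This section provides the automata that will accept the predicate $P$.

\subsection{Stacks with links and their operations}
Fix an order $k\geq1$ and a finite alphabet $\Gamma$ containing a symbol $\bot$. A $0$-stack is a \emph{cell}, and an $(i+1)$-stack is a nonempty sequence of $i$-stacks. A \emph{stack} is a $k$-stack, and its \emph{top $i$-stack} is the last $i$-stack in it. Each cell holds a symbol and possibly a \emph{link} $(\ell,h)$ of \emph{order} $\ell\in\{2,\dots,k\}$. The \emph{target} of the link is the $h$-th element of the $\ell$-stack containing the cell, and it precedes the element containing the cell. The link is \emph{short} if it precedes it immediately. The \emph{shape} of a stack is what remains when its symbols are erased; it includes the links.

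The initial stack has one cell, which holds $\bot$ and no link. The operations are the following.
\begin{itemize}
\item $\op{write}_w$, for $w\in\Gamma^+$, changes the symbol of the top cell to the first letter of $w$, and pushes cells without links for the remaining letters.
\item $\op{link}_{\ell,\gamma}$ pushes a cell holding $\gamma$ and a short link of order $\ell$.
\item $\op{push}_i$, for $2\leq i\leq k$, appends to the top $i$-stack a copy of its last element.
\item $\op{pop}_i$, for $1\leq i\leq k$, removes the last element of the top $i$-stack.
\item $\op{collapse}$, if the top cell has the link $(\ell,h)$, truncates the top $\ell$-stack to its first $h$ elements.
\end{itemize}
An operation is undefined if it would leave an empty sequence, or if the link or target that it needs does not exist.

Regular sets of stacks are defined as in~\cite{BCOS10,MMS20}. A deterministic finite automaton reads the stack from left to right as a well-bracketed word. At a cell with a link, its transition may also depend on the state it had reached at the end of the target. A set of stacks is \emph{regular} if such an automaton accepts it.

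A deterministic \emph{collapsible pushdown automaton} (CPDA) has a finite control and a stack. For each input letter it runs a loop-free program, which may test the control state and the top symbol, change the control state, and apply operations. It accepts by final state. Our automata never attempt an undefined operation.

\begin{thm}[\cite{HMOS08,BCOS21}]\label{thm-mso}
Given a CPDA accepting $P\subseteq\Sigma^*$ and an MSO sentence, one can decide whether the sentence holds in $(\Sigma^*,P)$.
\end{thm}

This is the decidability of MSO on trees generated by collapsible pushdown automata, our programs being sequences of silent transitions. The usual model never rewrites the bottom symbol; pushing one extra cell at the start removes this difference.

\subsection{Relabelling automata}
The \emph{layer} of a cell is the least $i\in\{0,\dots,k\}$ such that the cell lies in the top $i$-stack. A \emph{relabelling} is a tuple $g=(g_0,\dots,g_k)$ of maps from $\Gamma$ to $\Gamma$. The stack $g(s)$ is obtained from $s$ by applying $g_i$ to the symbols of all the cells of layer $i$.

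\begin{defi}
A \emph{relabelling automaton} is a CPDA whose programs may also apply relabellings and test whether the stack belongs to given regular sets.
\end{defi}

\begin{lem}\label{lem-short}
A relabelling automaton can keep track of the order of the link of its top cell, and of whether this link is short.
\end{lem}

\begin{proof}
Extend each symbol by the order of the link of its cell and by a mark. The original operations, relabellings and tests ignore these components and leave them unchanged. New cells are unmarked. After each $\op{push}_\ell$, use a relabelling to mark all the cells of layer less than $\ell$ that have a link of order $\ell$.

A link of order $\ell$ is short when it is created. A copy of it made by $\op{push}_\ell$ is not short. A copy made by $\op{push}_i$ with $i\neq\ell$ is short iff the original is. So a link is short iff its cell is unmarked.
\end{proof}

\subsection{Simulation}

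\begin{thm}\label{thm-relabel}
From a relabelling automaton one can compute a CPDA of the same order that accepts the same language.
\end{thm}

\begin{proof}
We view stacks as terms, as in~\cite{BCHS12}, and store pending relabellings on the edges of these terms.

\emph{Terms.} For $j\in[k]$, a \emph{$j$-term} is either $\emptyset$ or a tuple $(\gamma;u;t_1,\dots,t_j)$. Here $\gamma\in\Gamma$, each $t_i$ is an $i$-term, and $u$ is either absent or a nonempty $\ell$-term for some $\ell\geq2$. We call $u$ and the $t_i$ the \emph{children}; their \emph{orders} are $\ell$ and $i$.

Let $r$ be an initial segment of a $j$-stack inside a stack $s$. If $r$ is empty, then $\term(r)=\emptyset$. Otherwise let $c$ be its last cell, and let $\term(r)=(\gamma;u;t_1,\dots,t_j)$, where
\begin{itemize}
\item $\gamma$ is the symbol of $c$;
\item $t_i$ is the term of the initial segment of the $i$-stack containing $c$ that stops just before the element containing $c$;
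\item if $c$ has a link of order $\ell$, then $u$ is the term of the initial segment of the $\ell$-stack containing $c$ that ends with the target.
\end{itemize}
If $\term(s)=(\gamma;u;t_1,\dots,t_k)$, the operations act as follows.
\begin{enumerate}
\item Changing the top symbol changes only $\gamma$.
\item Pushing a cell that holds $\gamma'$ gives $(\gamma';u';(\gamma;u;t_1),t_2,\dots,t_k)$, where $u'=t_\ell$ if the new cell has a link of order $\ell$.
\item $\op{push}_i$ replaces $t_i$ by $(\gamma;u;t_1,\dots,t_i)$.
\item If $t_i=(\gamma';u';t'_1,\dots,t'_i)$, then $\op{pop}_i$ gives $(\gamma';u';t'_1,\dots,t'_i,t_{i+1},\dots,t_k)$. So does $\op{collapse}$ if $u=(\gamma';u';t'_1,\dots,t'_i)$.
\end{enumerate}

\emph{Relabellings.} They form a finite monoid under componentwise composition. Let $g^{[i]}=(g_{\max(i,0)},\dots,g_{\max(i,k)})$. The monoid acts on terms by $g\cdot\emptyset=\emptyset$ and
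\[
g\cdot(\gamma;u;t_1,\dots,t_j)=\bigl(g_0(\gamma);\,g^{[\ell]}\cdot u;\,g^{[1]}\cdot t_1,\dots,g^{[j]}\cdot t_j\bigr).
\]
We claim that $\term(g(s))=g\cdot\term(s)$. Passing to a nonempty child of order $i$ leads to an earlier cell, which lies in the same $i$-stack but in another $(i-1)$-stack. Since substacks are intervals of cells, a path from the root through children of orders $i_1,\dots,i_n$ leads to a cell of layer $\max(i_1,\dots,i_n)$. This is also the index of the component of $g$ that the action applies there.

\emph{Types.} By a product construction, we may assume that all the regular tests use one automaton, with transition function $\delta$ and various sets of final states. To a $j$-term $t$ we associate a function $\mathrm{val}(t)$ from tuples of states $(b_j,\dots,b_k)$ to states. For $t=\emptyset$ it returns $b_j$. For $t=(\gamma;u;t_1,\dots,t_j)$, compute successively
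\[
b_{i-1}=\delta\bigl(\mathrm{val}(t_i)(b_i,\dots,b_k),\,\texttt{[}\,\bigr)\qquad\text{for }i=j,\dots,2.
\]
Then, from the state $\mathrm{val}(t_1)(b_1,\dots,b_k)$, read $\gamma$, using $\mathrm{val}(u)(b_\ell,\dots,b_k)$ as the state at the target if $u$ is present. Finally read $j-1$ closing brackets and return the state reached.

Suppose that, for $i\geq j$, $b_i$ is the state just after the opening bracket of the $i$-stack that contains a segment $r$. By induction, $\mathrm{val}(\term(r))(b_j,\dots,b_k)$ is then the state at the end of $r$. In particular $\mathrm{val}(\term(s))$ determines the outcome of every test on $s$.

The \emph{type} of $t$ consists of its order and of the family $(\mathrm{val}(g\cdot t))_g$, indexed by all relabellings. There are finitely many types. The type of a nonempty term is computable from its root symbol and the types of its children. The type of $g\cdot t$ is computable from $g$ and the type $\tau$ of $t$, and we denote it $g\cdot\tau$.

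\emph{The simulating automaton.} Its stack $\hat s$ has the same shape as the simulated stack $s$. A symbol $\hat\gamma$ consists of a symbol $\gamma\in\Gamma$, of \emph{entries} $(h_i,\tau_i)$ for $i\in[k]$, and of an entry $(h_0,\tau_0)$ if the cell has a link. Each entry is made of a relabelling and a type. Terms over these symbols are decoded by $\dec(\emptyset)=\emptyset$ and
\[
\dec(\hat\gamma;\hat u;\hat t_1,\dots,\hat t_j)=\bigl(\gamma;\,h_0\cdot\dec(\hat u);\,h_1\cdot\dec(\hat t_1),\dots,h_j\cdot\dec(\hat t_j)\bigr).
\]
A term is \emph{sound} if, at each of its nonempty subterms, $\tau_0,\dots,\tau_j$ are the types of the children on the right-hand side. Entries beyond $j$ play no role. We maintain the invariant that $\term(\hat s)$ is sound and decodes to $\term(s)$. Initially every entry consists of the identity and the type of $\emptyset$. Under the invariant, the top symbol determines the types of all the terms $(\gamma;u;t_1,\dots,t_i)$ for $i\leq k$, and hence answers all tests.

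Let $g\cdot\hat\gamma$ be obtained by applying $g_0$ to $\gamma$, and replacing each entry $(h,\tau)$ for a child of order $i$ by $(g^{[i]}h,\,g^{[i]}\cdot\tau)$. If a sound term decodes to $t$, then replacing its root symbol $\hat\gamma$ by $g\cdot\hat\gamma$ gives a sound term that decodes to $g\cdot t$. A relabelling is therefore simulated by changing the top symbol alone. The operations are simulated as follows, where $\hat\gamma$ is the current top symbol.
\begin{enumerate}
\item Change the first component of $\hat\gamma$.
\item Push a cell, with the same link if any, whose symbol has first component $\gamma'$. Its entry $1$ consists of the identity and the type of $(\gamma;u;t_1)$. Its entries $2,\dots,k$ are those of $\hat\gamma$. For a link of order $\ell$, its entry $0$ is entry $\ell$ of $\hat\gamma$.
\item Apply $\op{push}_i$, and set entry $i$ of the top symbol to the identity and the type of $(\gamma;u;t_1,\dots,t_i)$.
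\item Store $\hat\gamma$ in the control and apply the operation, which uncovers a symbol $\hat\gamma'$. Replace it by $h_i\cdot\hat\gamma'$ in the case of $\op{pop}_i$, and by $h_0\cdot\hat\gamma'$ in the case of a collapse of order $i$, where $h_i$ and $h_0$ are taken from $\hat\gamma$. Then overwrite its entries $i+1,\dots,k$ with those of $\hat\gamma$.
\end{enumerate}
In (1)--(3), each child of the new root either keeps the entry it had or is a new subterm with an exact entry. In (4), the first replacement makes the root symbol, the link and the children up to order $i$ decode to those of $t_i$, respectively $u$. The second restores the entries of the unchanged children of higher order. So the invariant is preserved.
\end{proof}

\section{Strategy Logic with imperfect information}\label{sec-sl}

\subsection{Syntax and semantics}
We use the logic of~\cite{MMS20}. Let $\Ag$ be a finite set of agents. State formulas of \SLi{} are given by
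\[
\varphi::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid\strat{x}{o}\varphi\mid(a,x)\varphi\mid\E\psi ,
\]
where $x$ is a variable, $o\in\Obs$, $a\in\Ag$, and path formulas $\psi$ are built as before. A \emph{sentence} has no free variable.

An \emph{arena} $\cG$ has a finite set $\Act$ of actions, a set of positions labelled by propositions, an initial position, and an equivalence $\sim_o$ on positions for each $o\in\Obs$. Its transition function maps a position and a joint action $\vec\alpha\in\Act^{\Ag}$ to a position. A \emph{partial play} is a sequence $v_0\vec\alpha_1v_1\dots\vec\alpha_nv_n$ that starts in the initial position and follows the transitions. Two partial plays are related by $\sim_o$ if they have the same length and their corresponding positions are related by $\sim_o$. An \emph{$o$-strategy} maps partial plays to actions and is constant on each class of $\sim_o$. The relations $\approx_O$ and the indices $[O:o]$ are defined on partial plays as in Section~\ref{sec-qctl}.

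Formulas are evaluated at a partial play, under a partial assignment of strategies to variables and agents. The quantifier $\strat{x}{o}$ assigns some $o$-strategy to $x$, and the binding $(a,x)$ assigns the strategy of $x$ to $a$. The formula $\E\psi$ holds if $\psi$ holds, from the current point on, along some infinite continuation in which every agent who has a strategy follows it. We write $\cG\models\Phi$ if the sentence $\Phi$ holds at the initial position under the empty assignment.

\subsection{Collapsible pushdown game arenas}

\begin{defi}
A \emph{collapsible pushdown game arena} (CPGA) of order $k$ is given by
\begin{itemize}
\item finite sets $\Act$ of actions, $\Gamma$ of stack symbols and $Q$ of control states, and an initial control state;
\item a function that maps a control state, a top symbol and a joint action to a control state and a stack operation;
\item a regular set of stacks for each control state and proposition;
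\item for each $o\in\Obs$, an equivalence $\sim_o$ on $Q$ and an equivalence $\sim_o$ on $\Gamma$.
\end{itemize}
Its positions are the configurations $(q,s)$, with the evident initial position, transitions and labelling. We assume that the operations are defined along all partial plays. We let $(q,s)\sim_o(q',s')$ if $q\sim_o q'$, the stacks $s$ and $s'$ have the same shape, and their corresponding cells hold $\sim_o$-related symbols.
\end{defi}

The \emph{public observation} $\pub$ is given by the least equivalences on $Q$ and on $\Gamma$ that contain all the $\sim_o$. It extends to positions and partial plays like any other observation.

\begin{defi}
A CPGA has an \emph{almost visible stack} if there is an $N$ such that the partial plays in any class of $\sim_\pub$ end in at most $N$ distinct stacks.
\end{defi}

The pushdown and collapsible pushdown arenas of~\cite{MMS20} are CPGAs in which every $\sim_o$ is equality on $\Gamma$, so that $N=1$. The stack is also almost visible if boundedly many cells hold secret symbols at any time. Section~\ref{sec-app} gives examples where all of them do.

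\subsection{Model checking virtually hierarchical instances}
Let $\Phi$ be a sentence in which each variable $x$ is quantified once, with observation $o_x$. At an occurrence of $\E$, agent $a$ is \emph{bound to $x$} if the closest binding of $a$ above it is $(a,x)$. We write $x\to y$ if the subformula $\strat{y}{o_y}\varphi$ lies in the scope of the quantifier on $x$, and contains an occurrence of $\E$ at which some agent is bound to $x$. Let $O_x=\{o_y\mid x\to^*y\}$.

\begin{defi}
An instance $(\cG,\Phi)$ is \emph{virtually hierarchical} if $[O_x:o_x]$ is finite for every variable $x$ of $\Phi$.
\end{defi}

In a hierarchical instance, ${\sim_{o_y}}\subseteq{\sim_{o_x}}$ whenever $y$ is quantified in the scope of $x$, so all these indices equal one.

\begin{thm}\label{thm-main}
There is an algorithm that decides whether $\cG\models\Phi$ for every collapsible pushdown game arena $\cG$ with almost visible stack and every \SLi{} sentence $\Phi$ such that $(\cG,\Phi)$ is virtually hierarchical. Its only inputs are $\cG$ and $\Phi$.
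\end{thm}

We prove it by a reduction to Theorem~\ref{thm-qctl}.

\subsection*{Model transformation}
An operation consists of a \emph{kind}, namely $\op{write}_n$ for words of length $n$, $\op{link}_\ell$, $\op{push}_i$, $\op{pop}_i$ or $\op{collapse}$, and of the possibly empty word that it writes. The \emph{event} of a transition is the tuple $(\vec\alpha,q',\kappa,w)$ made of its joint action, its new control state, and the kind and word of its operation. A collapse along a short link of order $\ell$ is recorded as $\op{pop}_\ell$. This convention is needed because players see stacks and not operations, and these two operations have the same effect.

Only finitely many events can occur. For $o\in\Obs\cup\{\pub\}$, two events are related by $\equiv_o$ if they have the same kind, and their control states and words are related by $\sim_o$.

\begin{lem}\label{lem-event}
Let $v\sim_o v'$ be positions, with transitions to $v_1$ and $v'_1$ whose events are $e$ and $e'$. Then $v_1\sim_o v'_1$ iff $e\equiv_o e'$.
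\end{lem}

\begin{proof}
The implication from right to left is immediate. For the converse it suffices to see that the shapes before and after a transition determine its kind, since the two words then occupy the same cells. Consider the largest $i$ for which the length of the top $i$-stack changes. If there is none, the kind is $\op{write}_1$. If the length drops by one it is $\op{pop}_i$, and if it drops by more it is $\op{collapse}$. If it grows and $i\geq2$, the kind is $\op{push}_i$. If it grows and $i=1$, the number of new cells and the link of the top cell identify $\op{write}_n$ or $\op{link}_\ell$.
\end{proof}

Identifying each partial play with its sequence of events, we thus obtain an observed tree $\cT_\cG$ with the same relations $\sim_o$ as $\cG$. A node is labelled like its last position, and in addition by a fresh proposition $p_{\vec\alpha}$ if its last joint action is $\vec\alpha$.

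\begin{prop}\label{prop-present}
If $\cG$ has an almost visible stack, one can compute a presentation $L\cap P$ of an observed tree isomorphic to $\cT_\cG$, together with a CPDA that accepts $P$.
\end{prop}

\begin{proof}
For $M\geq1$ we define a relabelling automaton $\mathcal{A}_M$ that reads classes of $\equiv_\pub$. After a word $z$ it represents a list $(q_1,s_1),\dots,(q_n,s_n)$ with $n\leq M$. This list enumerates without repetition the last positions of the partial plays whose events lie in the successive classes of $z$. By Lemma~\ref{lem-event} the stacks $s_i$ have the same shape.

The control states $q_i$ are kept in the control. The stack alphabet is $\Gamma^{[M]\times\Act^{\Ag}}$, so the stack has one \emph{track} for each pair $(i,\vec\alpha)$. For $i\leq n$, track $(i,\vec\alpha)$ holds $s_i$. Initially the list consists of the initial position. On reading a class, the automaton does the following.
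\begin{enumerate}
\item For $i\leq n$ and each $\vec\alpha$, it determines the event of the transition from $(q_i,s_i)$ by $\vec\alpha$, using the top symbol and Lemma~\ref{lem-short}. Let $C$ be the set of pairs $(i,\vec\alpha)$ whose event is in the class read. If $C$ is empty, it enters a rejecting sink.
\item The events of $C$ have the same kind. The automaton applies one operation of this kind, which writes the word of each pair of $C$ on its track, and arbitrary symbols on the other tracks. The tracks in $C$ now hold the successor stacks.
\item Equality of two tracks and membership of a track in a regular set are regular tests. With them, the automaton numbers the distinct successor positions $(q'_1,s'_1),\dots,(q'_{n'},s'_{n'})$ and finds their labels. If $n'>M$, it enters a sink called \emph{overflow}.
\item With one relabelling, the same on all layers, it copies a track holding $s'_j$ to the tracks $(j,\vec\alpha)$, simultaneously for all $j\leq n'$ and all $\vec\alpha$.
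\end{enumerate}
By Theorems~\ref{thm-relabel} and~\ref{thm-mso} we can decide whether overflow is reachable. It is not when $M\geq N|Q|$. Trying $M=1,2,\dots$, we therefore find an $M$ for which it is not, and we fix this value.

The \emph{report} of a step consists of the labels of the new positions, and of the map that sends each pair of $C$ to its event and to the number of its successor. There are finitely many reports. Let $\Sigma$ be the set of triples $(e,j,r)$ made of an event, a number in $[M]$ and a report. A word $(e_1,j_1,r_1)\dots(e_n,j_n,r_n)$ belongs
\begin{itemize}
\item to $L$ if, for all $t$, the report $r_t$ sends $(j_{t-1},\vec\alpha_t)$ to $(e_t,j_t)$, where $j_0=1$ and $\vec\alpha_t$ is the joint action of $e_t$;
\item to $P$ if $\mathcal{A}_M$, reading the classes of $e_1,\dots,e_n$, does not reject and produces the reports $r_1,\dots,r_n$.
\end{itemize}
Then $L$ is regular, and $P$ is accepted by a CPDA by Theorem~\ref{thm-relabel}. By induction on $n$, projection on the events is a bijection from $L\cap P$ to the partial plays, and $j_n$ is the number of the last position. The label of a nonempty node can thus be read from its last letter.

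Relate two letters by $\equiv_o$ if their events are related by $\equiv_o$ and their reports are equal. Since $\equiv_o$ refines $\equiv_\pub$ on events, $P$ is $\equiv_o$-saturated. For the same reason, $\sim_o$-related partial plays have the same reports. Hence the bijection preserves each $\sim_o$ in both directions.
\end{proof}

\subsection*{Formula transformation}
We use the translation of~\cite{BMMRV21,MMS20}. It has as parameter a partial map $f$ from agents to variables. It leaves atoms unchanged and commutes with Boolean and temporal operators. For $\Act=\{\alpha_1,\dots,\alpha_l\}$, the other cases are
\begin{align*}
(\strat{x}{o}\varphi)^f&=\exists^o p^x_{\alpha_1}\dots\exists^o p^x_{\alpha_l}.\
\Bigl(\A\G\bigvee_{\alpha}\bigl(p^x_\alpha\wedge\bigwedge_{\alpha'\neq\alpha}\neg p^x_{\alpha'}\bigr)\Bigr)\wedge\varphi^f,\\
((a,x)\varphi)^f&=\varphi^{f[a\mapsto x]},\\
(\E\psi)^f&=\E\Bigl(\psi^f\wedge\G\bigvee_{\vec\alpha}\bigl(\X p_{\vec\alpha}\wedge\bigwedge_{a\in\mathrm{dom}f}p^{f(a)}_{\vec\alpha(a)}\bigr)\Bigr).
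\end{align*}

\begin{lem}\label{lem-translate}
$\cG\models\Phi$ iff $\cT_\cG\models\Phi^\emptyset$.
\end{lem}

\begin{proof}
Consider an assignment in which the agents who have a strategy are those of $\mathrm{dom}f$, and $a$ has the strategy of $f(a)$. Interpret $p^x_\alpha$ as the set of partial plays at which the strategy of $x$ plays $\alpha$. We show by induction that $\varphi$ and $\varphi^f$ hold at the same partial plays, and likewise for path formulas.

For $\E\psi$, the second conjunct says exactly that the agents follow their strategies. For $\strat{x}{o}\varphi$, an $o$-strategy yields unions of $o$-classes that partition the tree. Conversely, take unions of $o$-classes that witness the translated formula at $\rho$. Define a strategy that plays $\alpha$ where $p^x_\alpha$ is the only one of these propositions to hold, and $\alpha_1$ where there is no such $\alpha$. It is an $o$-strategy. Its coding agrees with the given sets on the subtree at $\rho$, and the truth of $\varphi^f$ at $\rho$ depends only on the labels in this subtree. The other cases are immediate.
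\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
In $\Phi^\emptyset$ we have $p^x_\alpha\to p^y_{\alpha'}$ only if $x=y$ or $x\to y$. Hence $O_{p^x_\alpha}\subseteq O_x$, and $(\cT_\cG,\Phi^\emptyset)$ is virtually hierarchical. Apply Theorem~\ref{thm-qctl} to the presentation of Proposition~\ref{prop-present}, with Theorem~\ref{thm-mso} as the oracle, and conclude by Lemma~\ref{lem-translate}.
\end{proof}

\subsection{Finite index is necessary}
An arena \emph{records an action} if $|\Act|\geq2$ and there are an agent $a$, an action $\alpha$ and a proposition $\mathit{last}$ that holds after a transition iff $a$ played $\alpha$ in it. This lets formulas see what a strategy does. Any CPGA with at least two actions can be made to record one, by adding to its control state a bit that no observation sees. This affects neither the indices nor the almost visibility of the stack.

For a preorder $\preceq$ on $\Obs$, let $\SLi[\preceq]$ be the set of sentences in which $x\to y$ implies $o_x\preceq o_y$.

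\begin{thm}\label{thm-exact}
Let $\cG$ be a CPGA with almost visible stack that records an action, and let $\preceq$ be a preorder on $\Obs$. The following are equivalent.
\begin{enumerate}
\item The set $\{\Phi\in\SLi[\preceq]\mid\cG\models\Phi\}$ is decidable.
\item For every $o\in\Obs$, the index $[\{o'\mid o\preceq o'\}:o]$ is finite.
\item For every $\Phi\in\SLi[\preceq]$, the instance $(\cG,\Phi)$ is virtually hierarchical.
\end{enumerate}
In particular, the whole \SLi{} theory of $\cG$ is decidable iff $[\Obs:o]$ is finite for all $o$.
\end{thm}

\begin{proof}
For a sentence of $\SLi[\preceq]$ we have $O_x\subseteq\{o'\mid o_x\preceq o'\}$, so (2) implies (3). By Theorem~\ref{thm-main}, (3) implies (1).

Suppose that (2) fails for $o$, and let $O=\{o'\mid o\preceq o'\}$. Take a \QCTLi{} formula as in Theorem~\ref{thm-undec}. Replace each quantifier $\exists^{o'}p$ by $\strat{x_p}{o'}$, and each atom $p$ by $(a,x_p)\E\X\,\mathit{last}$. The latter formula holds at $\rho$ iff the strategy of $x_p$ plays $\alpha$ at $\rho$. The sets of partial plays defined in this way by $o'$-strategies are exactly the unions of $o'$-classes. No agent is bound at the original path quantifiers, so they still range over all continuations. Thus the new sentence holds in $\cG$ iff the original formula holds in $\cT_\cG$. It belongs to $\SLi[\preceq]$, since $x_p\to x_q$ only if $p\to q$. By Theorem~\ref{thm-undec}, (1) fails.
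\end{proof}

Each bound $[O:o]\leq m$ can be tested, by Lemma~\ref{lem-index} and Proposition~\ref{prop-present}, so condition (2) is semi-decidable on these arenas. It cannot be replaced by an equivalent decidable criterion.

\begin{prop}
It is undecidable whether $[\{o,o'\}:o]$ is finite in a given finite arena.
\end{prop}

\begin{proof}
It is undecidable whether the permutation $\beta$ of $B^*$ computed by a given invertible Mealy automaton over an alphabet $B$ has finite order~\cite{Gil18}. Build an arena whose first move chooses a hidden bit, and whose later moves spell a word $w\in B^*$. Observation $o$ sees $w$. Observation $o'$ sees $w$ if the bit is $0$, and $\beta(w)$ otherwise. Apart from the root, the $o$-classes correspond to the words of $B^*$, and the classes of $\approx_{\{o,o'\}}$ to the orbits of $\beta$. These have bounded size iff $\beta$ has finite order.
\end{proof}

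\section{Applications}\label{sec-app}

We give two concrete situations in which the indices are finite.

\subsection{Hierarchy up to a delay}
Say that $(\cG,\Phi)$ is \emph{hierarchical up to $d$} if the following holds for every variable $x$ and every $o\in O_x$. Whenever two partial plays with positions $v_0,\dots,v_n$ and $v'_0,\dots,v'_n$ are related by $\sim_o$, we have $v_i\sim_{o_x}v'_i$ for $d\leq i\leq n-d$. An outer player may thus keep the first positions secret forever, and inner players may learn the rest $d$ rounds late.

\begin{cor}
On CPGAs with almost visible stack, model checking \SLi{} is decidable for the instances that are hierarchical up to some $d$.
\end{cor}

\begin{proof}
The condition on positions defines an equivalence on partial plays, so it holds for any two that are related by $\approx_{O_x}$. By Lemma~\ref{lem-event} their events are related by $\equiv_{o_x}$, except possibly the first $d$ and the last $d$. Hence $[O_x:o_x]\leq b^{2d}$, where $b$ is the number of events, and Theorem~\ref{thm-main} applies.
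\end{proof}

\subsection{Public actions}
Say that actions are \emph{public up to $d$} if, for every $o$, any two $\sim_o$-related partial plays have the same joint actions, except possibly the first $d$ and the last $d$. The setting of~\cite{BLMR17}, with public actions and several initial states, is covered by $d=1$, the first move choosing the initial state.

\begin{cor}\label{cor-public}
Given $d$, a CPGA $\cG$ whose actions are public up to $d$, and an arbitrary \SLi{} sentence $\Phi$, one can decide whether $\cG\models\Phi$. No assumption on the visibility of stack symbols is needed.
\end{cor}

\begin{proof}
Using a bounded queue and a bounded counter, add to the control state a component that holds, after $i$ transitions, the joint action of transition $i-d$ if $i>2d$, and a blank otherwise. Let every observation see this component, but not the queue or the counter. By assumption, the relations $\sim_o$ on partial plays do not change. Now $\pub$ also sees the new component, so each class of $\sim_\pub$ contains at most $|\Act^{\Ag}|^{2d}$ partial plays. The stack is therefore almost visible. All indices are finite, because each $\approx_O$ refines $\sim_\pub$. Theorem~\ref{thm-main} applies.
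\end{proof}

\begin{rem}
The corollary fails if the shape of the stack may be hidden too, already at order one. Take an instance of Post's correspondence problem, given by two morphisms, and let the first move secretly select one of them. A player then publicly spells a nonempty sequence of indices, whose image is pushed, followed by a word, which is compared with the stack while popping. If he sees only these later actions, he can guarantee that the comparison succeeds iff the instance has a solution.
\end{rem}

\section{Conclusion}

The index of common knowledge determines exactly which fragments $\SLi[\preceq]$ are decidable on a collapsible pushdown arena that has an almost visible stack and records an action. Hierarchical information, public actions and their delayed versions are all cases of finite index. The procedure is non-elementary, which is unavoidable already with perfect information~\cite{MMPV14}.

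Two questions remain. Some restriction on hidden stack symbols is needed~\cite{Boz11}, but almost visibility is only a sufficient condition, and we have no analogue of Theorem~\ref{thm-exact} for the stack. Also, our undecidability proof alternates quantifiers. For a single existential block, as in distributed synthesis, further decidable cases exist~\cite{BMB18}, and it would be interesting to characterise them arena by arena.

\end{document}
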